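# The graded centers of gentle and skew-gentle algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobiński computed the graded center of the bounded derived category of a derived discrete algebra. We compute it for every gentle algebra and, in characteristic different from 2, for every skew-gentle algebra. It is a split square-zero extension of $k[x_1,\dots,x_s]/(x_ix_j: i\ne j)$, with one variable for each cycle with full relations. Its nilpotent elements are exactly those that come from Auslander–Reiten triangles.

## 1. Introduction

Throughout, $k$ is an algebraically closed field, modules are right modules, and paths are composed from left to right. For a finite-dimensional algebra $\Lambda$, the graded center $\mathfrak Z(\Lambda)=\bigoplus_p\mathfrak Z_p$ consists in degree $p$ of the natural transformations $\eta:\mathrm{Id}\to\Sigma^p$ on $D^b(\operatorname{mod}\Lambda)$ with $\eta\Sigma=(-1)^p\Sigma\eta$. We write $\nu$ for the derived Nakayama functor and $\tau=\Sigma^{-1}\nu$ for the Auslander–Reiten translation of perfect complexes.

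### Previous results

Krause and Ye [KY] computed $\mathfrak Z(\Lambda)$ for tame hereditary algebras and for $k[x]/(x^2)$. They also treated weighted projective lines of non-negative Euler characteristic.

Bobiński [Bo1] computed $\mathfrak Z(\Lambda)$ for derived discrete algebras. Apart from Dynkin type, these are certain gentle algebras whose quiver has exactly one cycle. For derived discrete $\Lambda$ he deduced:

1. $\mathfrak Z(\Lambda)_{\rm red}=k$ if and only if $\operatorname{gl.dim}\Lambda<\infty$.
2. $\mathfrak Z(\Lambda)_{\rm nil}\neq0$ if and only if $\tau X\cong\Sigma^qX$ for some indecomposable perfect complex $X$ and some $q$.

To my knowledge these are the most general computations for gentle and skew-gentle algebras so far. The Hochschild cohomology of these algebras is known [CSSS, Op, BSSWW], but it need not surject onto the graded center, whose homogeneous components can be infinite-dimensional. That Auslander–Reiten triangles produce central elements goes back to Linckelmann [Li]; see also [LS, CW].

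### New results

Let $Q$ be a finite connected quiver with at least one arrow, and let $I$ be a set of paths of length two. The pair $(Q,I)$ is *gentle* if the following hold.

- The algebra $kQ/\langle I\rangle$ is finite-dimensional.
- At most two arrows start, and at most two end, at each vertex.
- On each side, every arrow extends to at most one path of length two in $I$, and to at most one not in $I$.

Let $\mathrm{Sp}$ be a set of *special* vertices, and form $Q^{\rm sp}$ by adding a loop $\epsilon_v$ at each $v\in\mathrm{Sp}$. If $(Q^{\rm sp},I\cup\{\epsilon_v^2\})$ is gentle, then
$$\Lambda=kQ^{\rm sp}/\langle I,\ \epsilon_v^2-e_v\ (v\in \mathrm{Sp})\rangle$$
is *skew-gentle*. The case $\mathrm{Sp}=\emptyset$ gives the gentle algebras, in any characteristic. **If $\mathrm{Sp}\ne\emptyset$, we assume $\operatorname{char}k\neq2$.** The usual idempotent loops are then $(e_v+\epsilon_v)/2$.

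An *antipath* is a path $\alpha_1\cdots\alpha_m$ in $Q$ with all $\alpha_i\alpha_{i+1}\in I$. It is a *full-relation cycle* if also $\alpha_m\alpha_1\in I$ and no arrow is repeated. Let $m_1,\dots,m_s$ be the lengths of the full-relation cycles, taken up to rotation. Put
$$d_i=\begin{cases}m_i&\text{if $m_i$ is even or }\operatorname{char}k=2,\\ 2m_i&\text{otherwise.}\end{cases}$$
Let $\mathcal O_p$ be the set of indecomposable perfect complexes $X$ with $\tau X\cong\Sigma^{p-1}X$, up to isomorphism and shift.

**Theorem A.** *Let $\Lambda$ be gentle or skew-gentle as above. Then $\mathfrak Z(\Lambda)=\mathcal P\oplus\mathcal N$, where $\mathcal P$ is a graded subalgebra, $\mathcal N$ is a graded ideal, and*
$$\mathcal P\cong k[x_1,\dots,x_s]/(x_ix_j:i\neq j),\qquad \deg x_i=d_i,$$
$$\mathcal N_p\cong\prod_{\mathcal O_p}k,\qquad \mathcal N^2=0,\qquad x_i\mathcal N=0 .$$
*The subalgebra $\mathcal P$ lies in the image of Hochschild cohomology.*

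**Corollary B.** *Statements (1) and (2) hold for all these algebras, and the nilradical of $\mathfrak Z(\Lambda)$ has square zero.*

For a gentle algebra $A$ we make the index sets explicit. Let $\phi_A$ be the Avella-Alaminos–Geiß invariant [AG]; the values we need are recalled in §8. Let $\mathrm{Ba}$ be the set of homotopy bands up to rotation and inversion.

**Theorem C.** *For a gentle algebra $A$ there are bijections*
$$\mathcal O_p\cong\{1,\dots,\phi_A(1,p)\}\times\mathbb N_+\qquad(p\ne1),$$
$$\mathcal O_1\cong\big(\{1,\dots,\phi_A(1,1)\}\sqcup(\mathrm{Ba}\times k^*)\big)\times\mathbb N_+ .$$

There is no restriction on the number of cycles of $Q$, on the global dimension, or on the number of bands.

The reduced quotient alone can be deduced from [BGSS] together with the nilpotence argument recalled in [KY, §2]. The main new point is that there are no nilpotent elements outside $\mathcal N$ (Theorem 6.2). We prove this for string complexes by studying how covering transformations move a cyclically ordered set (§§3–4). We then treat band complexes by computing the morphisms that string complexes do not detect (§5). The cyclic order is suggested by the surface models of [HKK, OPS], but we construct it directly.

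## 2. Almost vanishing morphisms

A morphism $w:X\to Y$ between indecomposables of a Krull–Schmidt category is *almost vanishing* if $wf=0$ for every non-isomorphism $f:X'\to X$ with $X'$ indecomposable. We allow $w=0$. For perfect complexes we take this definition in $K^b(\operatorname{proj}\Lambda)$.

We use two known facts.

- Restriction from $D^b(\operatorname{mod}\Lambda)$ to $K^b(\operatorname{proj}\Lambda)$ is an isomorphism on graded centers [KY, Theorem 2.5].
- Every indecomposable perfect $X$ has an Auslander–Reiten triangle $\tau X\to X''\to X\to\nu X$ in $D^b(\operatorname{mod}\Lambda)$, unique up to isomorphism. Its last morphism spans the one-dimensional socle of $\operatorname{Hom}(X,\nu X)\cong D\operatorname{End}(X)$. It is annihilated on both sides by non-isomorphisms between indecomposables [H1, I.4; H2].

**Lemma 2.1.** *A nonzero almost vanishing morphism $w:X\to Y$ of perfect complexes is the last morphism of an Auslander–Reiten triangle in $D^b(\operatorname{mod}\Lambda)$. In particular, $Y\cong\nu X$.*

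*Proof.* Let $f:X'\to X$ be a morphism of $D^b(\operatorname{mod}\Lambda)$ that is not a split epimorphism. Let $X'_n\to X'$ be a brutal truncation of a projective resolution. The composite $X'_n\to X$ is not a split epimorphism, so $w$ annihilates it. For large $n$, the map $\operatorname{Hom}(X',Y)\to\operatorname{Hom}(X'_n,Y)$ is injective. Hence $wf=0$, which is the defining property. ∎

Let $\mathcal N_p$ consist of those $\eta\in\mathfrak Z_p$ for which $\eta_X$ is almost vanishing for every indecomposable perfect $X$. Put $\mathcal N=\bigoplus_p\mathcal N_p$.

**Lemma 2.2** (cf. [Li, LS]). *Let $\Lambda$ be connected and not semisimple. Then $\mathcal N_p\cong\prod_{\mathcal O_p}k$. Moreover $\mathcal N^2=0$, and $\mathcal N\,\mathfrak Z_q=0$ for $q\neq0$.*

*Proof.* By Lemma 2.1, an element of $\mathcal N_p$ is determined by its components at representatives of $\mathcal O_p$. Each of these lies in a one-dimensional space.

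Conversely, choose such components arbitrarily. Extend them to shifts by the sign rule, and by zero to all other indecomposables of $D^b(\operatorname{mod}\Lambda)$. Naturality holds for scalars. It also holds for non-isomorphisms between indecomposables, because both composites vanish. So we obtain an element of $\mathcal N_p$.

For the products, it suffices to show that elements of $\mathfrak Z_q$ ($q\neq0$) and of $\mathcal N_0$ have no invertible component at an indecomposable perfect $X$. For $q\neq 0$ this follows from $X\not\cong\Sigma^qX$. If an automorphism of $X$ were almost vanishing, then every nonzero morphism between $X$ and an indecomposable would be invertible. Then $X$ would be a shifted projective forming a simple block, which is excluded. ∎

For a complex $X$ of projectives, put $\operatorname{top}X=X/\operatorname{rad}X$, formed termwise. Call a morphism $f$ *top-trivial* if $H^*(\operatorname{top}f)=0$. Write $\operatorname{Hom}^*(X,Y)=\bigoplus_i\operatorname{Hom}(X,\Sigma^iY)$.

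For a simple module $S$, the space $\operatorname{Hom}^*(X,S)$ is dual to the $S$-part of $H^*(\operatorname{top}X)$. Hence $f$ is top-trivial if and only if $\operatorname{Hom}^*(f,S)=0$ for all simple $S$.

## 3. The universal cover of a gentle algebra

In §§3–5, $A=kQ/\langle I\rangle$ is gentle.

Let $\tilde Q$ be the universal cover of the graph $Q$. It is a tree, and its covering group $G$ is free. Lift $I$ to $\tilde I$. Let $\tilde{\mathcal K}$ be the bounded homotopy category of finitely generated projective modules over $(\tilde Q,\tilde I)$, and let $P_e$ be the projective at a vertex $e$.

The push-down functor $\pi$ is left adjoint to the pull-up functor $\pi^*$, and $\pi^*\pi X=\bigoplus_{g\in G}gX$ [BG]. Thus $\pi$ reflects isomorphisms. Moreover, naturally in $X,Y\in\tilde{\mathcal K}$,
$$\operatorname{Hom}(\pi X,\pi Y)\cong\bigoplus_{g\in G}\operatorname{Hom}(X,gY)\cong\bigoplus_{g\in G}\operatorname{Hom}(gX,Y).\tag{3.1}$$

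### Threads

A *thread* is a maximal path of positive length in $\tilde Q$ that avoids $\tilde I$. Each vertex lies on one or two such paths. If it lies on only one, we also count the trivial path at that vertex as a thread. Let $M$ be the set of threads.

Let $\Gamma$ be the graph with vertex set $M$ that has one edge for each vertex $e$ of $\tilde Q$, joining the two threads through $e$. It is connected. It is a tree, since a cycle in $\Gamma$ would give a closed walk in $\tilde Q$ without repeated arrows.

The finitely many edges at $a\in M$ are linearly ordered: $e<_ae'$ if the thread $a$ passes through $e'$ before $e$. The morphisms between projectives are as follows.

- $\operatorname{End}(P_e)=k$.
- For $e\ne e'$, the space $\operatorname{Hom}(P_e,P_{e'})$ is $k$ if $e<_ae'$ for some $a$, and is zero otherwise.
- Two composable nonzero maps of the latter kind have nonzero composite exactly when they belong to the same thread.

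### Strings and bands

A reduced path in $\Gamma$ with consecutive edges $e_i$ defines a complex with underlying module $\bigoplus_iP_{e_i}$. Its differential consists of the path maps between $P_{e_i}$ and $P_{e_{i+1}}$, in whichever direction they exist. The grading is unique up to shift.

For the path joining distinct $a,b\in M$, we say that this complex and its shifts have *label* $\{a,b\}$. Their push-downs are the *string complexes*.

A *band line* is a bi-infinite reduced path $\ell$ whose stabilizer in $G$ is an infinite cyclic group $\langle\gamma\rangle$ preserving the degrees of the associated complex $L$. The $G$-orbits of band lines correspond to $\mathrm{Ba}$. For each orbit, fix a choice of $\ell$, $\gamma$ and $L$.

The complex $L$ is bounded, and $R=k[t,t^{-1}]$ acts freely on $\pi L$, with $t$ acting through $\gamma$. The *band complexes* are the shifts of
$$B_\ell(V)=\pi L\otimes_RV,\qquad V=R/(t-\lambda)^n,\quad\lambda\in k^*,\ n\ge1 .$$

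These are the usual definitions lifted to the cover. Indeed, the condition defining a homotopy string says that consecutive letters lie on different threads. We use the following results.

- **Classification** ([BM, Theorem 3]; see also [ALP, §2]). The indecomposables of $K^b(\operatorname{proj}A)$ are exactly the string and band complexes. Up to shift, they are classified without repetition by the $G$-orbits of finite paths and the triples $(\ell,\lambda,n)$.
- **Homogeneous tubes** ([Bo2, §6]; see also [ALP]). Every band complex $B$ satisfies $\tau B\cong B$.

### The cyclic order

We write $a_1\prec\dots\prec a_n$ to mean that these points are distinct and occur in this cyclic order. Cyclic intervals are written $(a,b)$, $[a,b)$ and so on.

**Lemma 3.1.** *There is a unique cyclic order on $M$ with the following properties:*

- *the edges of $\Gamma$, drawn as chords of a circle, do not cross;*
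- *two edges at $a$ satisfy $\{a,b\}<_a\{a,c\}$ if and only if $a\prec b\prec c$.*

*Every automorphism of $(\tilde Q,\tilde I)$ preserves this order.*

*Proof.* We prove existence and uniqueness for finite subtrees by adding one leaf at a time. A tree with $n$ edges, drawn as required, cuts the disc into $n+1$ convex regions. Each region contains a boundary arc, because there are no cycles. There are $n+1$ arcs, so each region contains exactly one.

The position of a new edge in the order $<_a$ determines a corner at $a$, and hence a region. The new leaf must be placed on the arc of that region, and this placement works.

By uniqueness, the orders on finite subtrees are compatible with inclusions and automorphisms. ∎

Disjoint paths in a disc cannot have linked endpoints. Hence:

**(Sep)** *If $a\prec c\prec b\prec d$, then no edge of $\Gamma$ separates $\{a,b\}$ from $\{c,d\}$.*

**Lemma 3.2.** *Let $g$ be an automorphism of $(\tilde Q,\tilde I)$.*

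(a) *If $g$ fixes a point of $M$, then $g=1$.*

(b) *If $a\prec ga\prec b\prec gb$, then $b$ and $g^2a$ both lie in $(ga,g^{-1}a)$. Moreover, some edge separates $\{a,ga\}$ from $\{g^2a,g^3a\}$.*

(c) *There are no $a,b\in M$ with $a\prec g^nb\prec g^{-n}b\prec ga$ for all $n\geq1$.*

*Proof.* (a) A finite linear order has no nontrivial automorphism. So $g$ fixes all edges at a fixed point, and hence all its neighbours. The claim follows because $\Gamma$ is connected.

In (b), applying $g^{-1}$ to $ga\prec gb\prec a$ gives $a\prec b\prec g^{-1}a$. Therefore
$$a\prec ga\prec b\prec g^{-1}a.\tag{3.2}$$

Thus $g^2\ne1$ in both (b) and (c). By (a), $g$ neither fixes a vertex nor inverts an edge. So it is a translation along an axis [Se, I.6.4]. Remove the edges $g^ie$, $i\in\mathbb Z$, for one edge $e$ of the axis, and number the components consecutively. This gives a function $h:M\to\mathbb Z$ with $h(gx)=h(x)+1$. For each $i$, an edge separates $\{h\le i\}$ from $\{h>i\}$.

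(b) An edge separates $\{g^{-1}a,a\}$ from $\{ga,g^2a\}$. Its translate by $g$ is the required edge. By (Sep) and (3.2), we have $g^2a\in(a,g^{-1}a)$. Applying $g$ to $g^{-1}a\prec a\prec ga$ gives $g^2a\in(ga,a)$. Hence $g^2a\in(ga,g^{-1}a)$.

(c) For large $n$, we have $h(g^{-n}b)\le h(a)<h(ga)\le h(g^nb)$. So an edge separates $\{a,g^{-n}b\}$ from $\{g^nb,ga\}$, contrary to (Sep). ∎

### Morphisms

For ordered pairs of distinct points of $M$, write
$$\langle a,b\rangle\rightsquigarrow\langle c,d\rangle\quad\text{if}\quad c\in[a,b)\ \text{ and }\ d\in[b,a).$$
Let $\bar x$ denote the reverse of a pair $x$. Then $x\rightsquigarrow y$ is equivalent to $\bar x\rightsquigarrow\bar y$, and is incompatible with $x\rightsquigarrow\bar y$.

**Proposition 3.3.**

(a) *The indecomposables of $\tilde{\mathcal K}$ are classified up to shift by their labels.*

(b) *For indecomposable $X$ and $Y$, the space $\operatorname{Hom}^*(X,Y)$ is one-dimensional if their labels have orderings $x\rightsquigarrow y$. Otherwise it is zero.*

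(c) *Let $X\to Y\to Z$ be nonzero maps of indecomposables, with labels ordered so that $x\rightsquigarrow y\rightsquigarrow z$. The composite is nonzero if and only if $x\rightsquigarrow z$.*

*Now let $w$ be a nonzero map of indecomposables with labels $\langle a,b\rangle\rightsquigarrow\langle c,d\rangle$.*

(d) *If an edge separates $\{a,c\}$ from $\{b,d\}$, then $w$ is not top-trivial.*

(e) *The map $w$ is almost vanishing if and only if $(c,b)=(d,a)=\emptyset$.*

*Proof.* It suffices to prove (a)–(d) in the full subcategory $\tilde{\mathcal K}_{\Gamma'}$ of complexes built from the $P_e$ with $e$ in a finite subtree $\Gamma'$. This subcategory is $K^b(\operatorname{proj}C)$, where $C=\operatorname{End}(\bigoplus_{e\in\Gamma'}P_e)$. Number the vertices of $\Gamma'$ as $0,\dots,n$ in cyclic order. We make explicit the derived equivalence between $C$ and type $A_n$, which goes back to [AH].

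Let $H$ be the path algebra of a linearly oriented $A_n$, with indecomposable projectives $U_1\subset\dots\subset U_n$. Put $U_0=0$. The indecomposables of $D^b(H)$ are the shifts of the modules $U_b/U_a$ with $a<b$, and we label them $\{a,b\}$. The resolution $U_a\to U_b$ gives
$$\operatorname{Hom}(U_b/U_a,U_d/U_c)\neq0\iff a\le c<b\le d,$$
$$\operatorname{Ext}^1(U_b/U_a,U_d/U_c)\ne0\iff c<a\le d<b.$$
These spaces have dimension at most one. This proves (b) in $D^b(H)$.

The Auslander–Reiten translation of $D^b(H)$ subtracts $1$ from both entries of a label, modulo $n+1$. To prove (c) in $D^b(H)$, we may therefore assume $X=U_b$ and $x=\langle0,b\rangle$. Write $y=\langle a',b'\rangle$ and $z=\langle a'',b''\rangle$, so that $a'<b\le b'$. There are two cases.

- If $b''<a'$, the second map is an extension, so the composite is zero. Also $x\not\rightsquigarrow z$.
- If $b''\ge b'$, the composite is a nonzero multiple of the canonical map $U_b\to U_{b''}/U_{a''}$. This is nonzero exactly when $a''<b$, that is, when $x\rightsquigarrow z$.

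The same rotation shows that, for $b\ne c$, the cone of a nonzero map between labels $\{a,b\}$ and $\{a,c\}$ has label $\{b,c\}$.

For each edge $e$ of $\Gamma'$, let $T_e\in D^b(H)$ be labelled by the ends of $e$. By (b), (c) and Lemma 3.1, the spaces $\operatorname{Hom}^*(T_e,T_{e'})$ and their compositions obey the rules listed above for the $P_e$.

The quiver of $C$ is a tree, being connected with $n$ vertices and $n-1$ arrows. So we can shift the $T_e$ until all these maps have degree zero. The $T_e$ generate $D^b(H)$, by the statement about cones and the connectedness of $\Gamma'$. Hence $\bigoplus_e T_e$ is a tilting object with endomorphism algebra $C$. By [Ri], there is a triangle equivalence $\tilde{\mathcal K}_{\Gamma'}\simeq D^b(H)$ sending $P_e$ to $T_e$.

Consider the homomorphism $K_0(D^b(H))\to\mathbb F_2^{(M)}$ that sends $[U_b/U_a]$ to the formal sum $a+b$. It sends $[P_e]$ to the sum of the ends of $e$. So it sends the complex of the path from $a$ to $b$ to $a+b$. That complex is indecomposable, because its push-down is. Thus the two notions of label agree, and (a)–(c) follow.

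(d) Let $e$ be the separating edge. By (Sep), its two sides in $\Gamma'$ are cyclic intervals. Let $u$ and $u'$ be the last points of the sides containing $a$ and $b$, respectively. Let $S$ have label $\{u,u'\}$.

By (b), an indecomposable $X$ has $\operatorname{Hom}^*(X,S)\ne0$ exactly when $e$ separates the two points of its label. Applied to the projectives, this shows that $S$ is a shift of the simple $C$-module at $e$.

Both $\langle a,b\rangle\rightsquigarrow\langle u,u'\rangle$ and $\langle c,d\rangle\rightsquigarrow\langle u,u'\rangle$ hold. So (c) gives $\operatorname{Hom}^*(w,S)\neq0$. Since tops are the same over $C$ and over $(\tilde Q,\tilde I)$, the map $w$ is not top-trivial.

(e) If $b'\in(c,b)$, then by (c), $w$ does not annihilate the nonzero map from label $\langle a,b'\rangle$ to its source. The case $(d,a)\ne\emptyset$ is symmetric.

Conversely, suppose both intervals are empty, and let $wf\ne0$ with $f$ a map of indecomposables. Order the label of the source of $f$ so that $\langle a',b'\rangle\rightsquigarrow\langle a,b\rangle$. By (c), also $\langle a',b'\rangle\rightsquigarrow\langle c,d\rangle$. These two relations give $b'\in(c,b]$ and $a'\in(d,a]$. So $a'=a$ and $b'=b$, and $f$ is invertible by (b). ∎

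## 4. Natural transformations on the cover

**Proposition 4.1.** *Let $g$ be an automorphism of $(\tilde Q,\tilde I)$. Let $\theta:\mathrm{Id}\to\Sigma^pg$ be a natural transformation on $\tilde{\mathcal K}$ with top-trivial components. Then $\theta_X$ is almost vanishing for every indecomposable $X$.*

*Proof.* Put
$$\varphi_+\langle a,b\rangle=\langle ga,gb\rangle,\qquad\varphi_-\langle a,b\rangle=\langle gb,ga\rangle .$$
Both maps preserve $\rightsquigarrow$. For $\varphi\in\{\varphi_+,\varphi_-\}$, call a pair $x$ *$\varphi$-active* if $x\rightsquigarrow\varphi x$ and $\theta_X\ne0$ for some $X$ with label $x$. Whenever $\theta_X\neq0$, the label of $X$ is active for one of the two maps.

**Propagation rule.** *If $x\rightsquigarrow y$ and $x\rightsquigarrow\varphi y$, then $x$ is $\varphi$-active if and only if $y$ is.*

To prove this, take a nonzero $f:X\to Y$ with these labels. The shift of either $X$ or $Y$ may be prescribed. Naturality gives
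$$\theta_Y\circ f=(\Sigma^pgf)\circ\theta_X.$$
If either pair is $\varphi$-active, then for suitable shifts the corresponding side is nonzero, by Proposition 3.3(c). Hence both $\theta_X$ and $\theta_Y$ are nonzero.

If the other pair were active for the other sign, then 3.3(c) applied to its side would give $x\rightsquigarrow\overline{\varphi y}$. This is impossible, and the rule follows.

**Step 1: no pair is $\varphi_+$-active.** Suppose $\langle a,b\rangle$ is. If $g=1$, then any edge between $a$ and $b$ gives a contradiction to 3.3(d).

Otherwise $g$ has no fixed point, so $a\prec ga\prec b\prec gb$. By Lemma 3.2(b), both $b$ and $b'=g^2a$ lie in $(ga,g^{-1}a)$.

- If $b'\in(ga,b]$, the rule applies to $x=\langle a,b'\rangle$ and $y=\langle a,b\rangle$.
- If $b'\in[b,g^{-1}a)$, then $gb'\in[gb,a)$. So the rule applies to $x=\langle a,b\rangle$ and $y=\langle a,b'\rangle$.

In either case $\theta$ has a nonzero component with labels $\langle a,g^2a\rangle\rightsquigarrow\langle ga,g^3a\rangle$. By 3.2(b) and 3.3(d), this component is not top-trivial. This is a contradiction.

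**Step 2: if $\langle a,b\rangle$ is $\varphi_-$-active, then $(gb,b)=\emptyset$.** Cut the cyclic order to obtain a linear order $<$ with least element $a$. Call a point $y$ active if $\langle a,y\rangle$ is $\varphi_-$-active. An active point satisfies $gy<y\le ga$. The propagation rule now reads:
$$\text{if }gy<x\le y\text{ and }x\le ga,\text{ then $x$ is active if and only if $y$ is.}\tag{4.1}$$

Suppose that $gb<c<b$. For $i\in\mathbb Z$, put $y_{2i}=g^ib$ and $y_{2i+1}=g^ic$, so that $y_{i+2}=gy_i$. Consider the statement
$$(*_i)\qquad y_i\text{ is active and }y_{i+2}<y_{i+1}<y_i .$$
It holds for $i=0$. We show that $(*_i)$ and $(*_{i+1})$ are equivalent.

Assume $(*_i)$. By (4.1), $y_{i+1}$ is active. Applying $g$ to $a\prec y_{i+1}\prec y_i$ gives $ga\prec y_{i+3}\prec y_{i+2}$. Both $y_{i+3}$ and $y_{i+2}$ are less than $ga$, because $y_{i+1}$ and $y_i$ are active. Hence $y_{i+3}<y_{i+2}$, and $(*_{i+1})$ holds.

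Assume $(*_{i+1})$. Applying $g^{-1}$ to $y_{i+3}\prec y_{i+2}\prec ga$ gives $y_{i+1}\prec y_i\prec a$. So $y_{i+1}<y_i$. By (4.1), $y_i$ is active, and $(*_i)$ holds.

Thus $(y_i)_{i\in\mathbb Z}$ is strictly decreasing and lies between $a$ and $ga$. In particular, $a\prec g^nb\prec g^{-n}b\prec ga$ for all $n\ge1$. This contradicts Lemma 3.2(c).

**Conclusion.** Let $\theta_X\ne0$, where $X$ has label $\{a,b\}$. By Step 1, both $\langle a,b\rangle$ and $\langle b,a\rangle$ are $\varphi_-$-active. By Step 2, $(gb,b)=(ga,a)=\emptyset$. Proposition 3.3(e) finishes the proof. ∎

## 5. Ghosts

Call a morphism of perfect $A$-complexes a *ghost* if it annihilates every morphism from a string complex to its source.

**Proposition 5.1.** *Let $B_\ell(V)$ be a band complex, and let $Y$ be an indecomposable perfect complex.*

(a) *If $Y\cong\Sigma B_\ell(V')$, then the ghosts $B_\ell(V)\to Y$ embed in $\operatorname{Ext}^1_R(V,V')$. The embedding is $R$-linear, with $R$ acting through $V$.*

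(b) *If $Y$ is not of this form, then every ghost $B_\ell(V)\to Y$ is zero.*

*Proof.* We work in the homotopy categories of all modules.

The maximal degree of $L$ is attained periodically along $\ell$. Exhaust $\ell$ by finite subpaths whose two end edges have this degree. They define subcomplexes $L_1\subset L_2\subset\cdots$ with union $L$, and the inclusions split degreewise.

Suppose $N$ is a complex for which all spaces $\operatorname{Hom}(L_n,\Sigma^iN)$ are finite-dimensional. Then the $\varprojlim^1$ term of the Milnor sequence vanishes, so
$$\operatorname{Hom}(L,\Sigma^iN)=\varprojlim\operatorname{Hom}(L_n,\Sigma^iN).\tag{5.1}$$
We draw two consequences.

First, $\operatorname{Hom}^*(L_n,L)=\varinjlim_m\operatorname{Hom}^*(L_n,L_m)$ has dimension at most one, by 3.3(b). By (5.1), the same holds for $\operatorname{Hom}^*(L,L)$. The differential of $L$ is radical, so $L$ is not contractible. Hence
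$$\operatorname{Hom}^*(L,L)=k\cdot\mathrm{id}.\tag{5.2}$$

Second, take $N=\pi^*Y$ and use adjunction. We find that a morphism $\pi L\to Y$ is zero if it vanishes on all the string complexes $\pi L_n$.

Now consider the degreewise split exact sequence
$$0\to\pi L\otimes_kV\xrightarrow{\ t\otimes1-1\otimes t\ }\pi L\otimes_kV\xrightarrow{\ q\ }B_\ell(V)\to0 .$$
By the second consequence, every ghost $B_\ell(V)\to Y$ annihilates $q$.

Put $W=\operatorname{Hom}(\Sigma\pi L,Y)$, which is an $R$-module. The long exact sequence identifies the morphisms annihilating $q$, naturally in $V$, with the cokernel of $\psi\mapsto t\psi-\psi t$ on $\operatorname{Hom}_k(V,W)$. This cokernel is $\operatorname{Ext}^1_R(V,W)$. It remains to compute it.

We have $\pi^*Y=\bigoplus_mY_m$, where $m$ runs over the $G$-translates of the finite path or band line defining $Y$. This sum is also a product, because $\pi^*Y$ is finite-dimensional at each vertex of $\tilde Q$. Hence
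$$W=\prod_mW_m,\qquad W_m=\operatorname{Hom}(\Sigma L,Y_m).$$
The element $t$ permutes the factors as $\gamma^{\pm1}$ permutes the indices.

A nontrivial power of $\gamma$ stabilizes no finite path, and no line other than its axis $\ell$. So every $\langle\gamma\rangle$-orbit of indices is free, except for $\{\ell\}$ if it occurs.

Free orbits contribute nothing to $\operatorname{Ext}^1$. Indeed, number such an orbit by $\mathbb Z$. For any given $(\xi_i)$, the equations $t\psi_{i-1}-\psi_it=\xi_i$ can be solved recursively in both directions, starting from $\psi_0=0$.

The index $\ell$ occurs only if $Y\cong\Sigma^iB_\ell(V')$ for some $i$ and $V'$. In that case $Y_\ell=\Sigma^iL\otimes_kV'$. By (5.2), $W_\ell=0$ unless $i=1$. For $i=1$, the space $W_\ell$ consists of the shifts of the maps
$$\pi L\to\pi L\otimes_RV',\qquad x\mapsto x\otimes v\qquad(v\in V').$$
So $W_\ell\cong V'$ as an $R$-module. This proves both statements. ∎

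**Corollary 5.2.** *A morphism between string complexes is almost vanishing if and only if all its components under (3.1) are almost vanishing in $\tilde{\mathcal K}$.*

*Proof.* The "only if" part follows from the naturality of (3.1), since $\pi$ reflects isomorphisms.

Conversely, let $w:X\to X'$ be almost vanishing in $\tilde{\mathcal K}$. It suffices to show that $\pi w$ is almost vanishing.

Let $f:\pi Y\to\pi X$ be a non-isomorphism of string complexes. Write $f=\sum_g\pi f_g$ with $f_g:gY\to X$. The group $G$ acts freely on labels, since it is torsion-free and acts freely on $M$. So at most one $f_g$ is invertible. If one were, then $f$ would be an isomorphism plus a radical morphism, and hence invertible. Therefore $wf_g=0$ for all $g$, and $\pi w\circ f=0$.

If $f:B\to\pi X$ starts at a band complex, then $\pi w\circ f$ is a ghost by the preceding paragraph. It is zero by Proposition 5.1(b). ∎

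## 6. Central elements that vanish on simple modules

We allow a twist by an automorphism, which is needed for the skew-gentle case.

**Theorem 6.1.** *Let $A=kQ/\langle I\rangle$ be gentle, let $\sigma$ be an automorphism of $(Q,I)$, and put $F=\Sigma^p\sigma$. Let $\eta:\mathrm{Id}\to F$ be a natural transformation on $K^b(\operatorname{proj}A)$ with top-trivial components. Then $\eta_X$ is almost vanishing for every indecomposable $X$.*

*Proof.* **Strings.** By (3.1), the maps $\eta_{\pi X}$ decompose into natural transformations $\theta^g:\mathrm{Id}\to\Sigma^pg$ on $\tilde{\mathcal K}$, where $g$ runs over the lifts of $\sigma$. Each $\theta^g_X$ is a matrix entry of $\pi^*\eta_{\pi X}$, so it is top-trivial. By Proposition 4.1 and Corollary 5.2, $\eta$ is almost vanishing on string complexes.

**Bands.** Let $u:X\to B$ be a map from a string complex to a band complex. Then $\eta_Bu=Fu\circ\eta_X=0$ by Lemma 2.1, since $Fu$ is not invertible. Thus $\eta_B$ is a ghost.

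Fix $\ell$ and $\lambda$. Put $V_n=R/(t-\lambda)^n$ and $B_n=B_\ell(V_n)$, with $B_0=0$. Shifts of the $B_n$ are treated in the same way. We argue by induction along the tube, as in [KY, §3].

Multiplication by $t-\lambda$ on $B_n$ factors as $B_n\xrightarrow{\rho}B_{n-1}\xrightarrow{\iota}B_n$. By the induction hypothesis,
$$\eta_{B_n}\circ(t-\lambda)=F\iota\circ\eta_{B_{n-1}}\circ\rho=0 .$$

Suppose $\eta_{B_n}\ne0$. By Proposition 5.1, $FB_n\cong\Sigma B_\ell(V')$ with $\operatorname{Ext}_R^1(V_n,V')\ne0$. So $V'=V_{n'}$ for some $n'$. The functor $F$ preserves the number of indecomposable projective summands of a minimal complex, so $n'=n$. Thus $FB_n\cong\Sigma B_n\cong\nu B_n$.

The ghosts $B_n\to FB_n$ that annihilate $t-\lambda$ embed in the socle of $\operatorname{Ext}^1_R(V_n,V_n)\cong V_n$. This socle is one-dimensional. The last morphism of the Auslander–Reiten triangle of $B_n$ is a nonzero ghost of this kind. Hence $\eta_{B_n}$ is a multiple of it. ∎

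**Theorem 6.2.** *Let $\Lambda$ be gentle or skew-gentle. If $\eta\in\mathfrak Z_p(\Lambda)$ vanishes on all simple modules, then $\eta\in\mathcal N_p$.*

*Proof.* Naturality gives $\operatorname{Hom}^*(\eta_X,S)=0$ for all simple $S$. So the components of $\eta$ at perfect complexes are top-trivial. For gentle $\Lambda$, apply Theorem 6.1 with $\sigma=1$.

Now let $\mathrm{Sp}\neq\emptyset$. We use the double cover of Geiß and de la Peña [GP]. Glue two copies $(Q^\pm,I^\pm)$ of $(Q,I)$ at the special vertices.

At a special vertex, $Q$ has at most one incoming arrow $\alpha$ and at most one outgoing arrow $\beta$. If both exist, then $\alpha\beta\in I$. So the gluing gives a connected gentle algebra $A$, with an involution $\sigma$ exchanging the two copies.

In $\Lambda'=A\rtimes\langle\sigma\rangle$, the idempotent $e=\sum_ve_{v^+}$ is full. The assignment $\alpha\mapsto\alpha^+$, $\epsilon_v\mapsto e_v\sigma$ defines an isomorphism $\Lambda\cong e\Lambda'e$, since it matches the path bases. We may therefore replace $\Lambda$ by the Morita equivalent algebra $\Lambda'$.

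Since $2$ is invertible, we have $\operatorname{rad}\Lambda'=\Lambda'\operatorname{rad}A$. Also, induction and restriction of perfect complexes satisfy
$$\operatorname{Res}\operatorname{Ind}\cong\mathrm{Id}\oplus\sigma,\qquad\operatorname{Ind}\operatorname{Res}\cong\mathrm{Id}\oplus\chi,$$
where $\chi$ is the twist by the automorphism of $\Lambda'$ that fixes $A$ and sends $\sigma$ to $-\sigma$ [RR]. In particular, Res commutes with tops and is faithful.

Res also preserves radical morphisms. If $\operatorname{Res}f$ had an invertible component between nonzero summands, then so would $\operatorname{Ind}\operatorname{Res}f\cong f\oplus\chi f$.

The four matrix entries of $\operatorname{Res}\eta_{\operatorname{Ind}X}$ are natural transformations $\sigma^i\to\Sigma^p\sigma^j$ with top-trivial components. Precompose them with $\sigma^{-i}$ and apply Theorem 6.1. It follows that $\operatorname{Res}\eta_{\operatorname{Ind}X}$ annihilates all radical morphisms into its source.

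Every perfect $\Lambda'$-complex $Y$ is a summand of $\operatorname{Ind}\operatorname{Res}Y$, so $\operatorname{Res}\eta_Y$ has the same property. For a radical morphism $f:Y'\to Y$, we obtain $\operatorname{Res}(\eta_Yf)=0$. Hence $\eta_Yf=0$. ∎

## 7. Proof of Theorem A and Corollary B

### The Ext algebra

Grade $\Lambda$ by giving the arrows of $Q$ degree $1$ and the loops $\epsilon_v$ degree $0$. Then $\Lambda_0=\Lambda/\operatorname{rad}\Lambda$ is a product of copies of $k$. The paths of $Q^{\rm sp}$ that avoid $I$ and the $\epsilon_v^2$ form a basis of $\Lambda$.

It follows that $\operatorname{rad}\Lambda$ is a direct sum of modules isomorphic to $\alpha\Lambda$, with $\alpha$ an arrow of $Q$. The kernel of $e_{t(\alpha)}\Lambda\to\alpha\Lambda$ is $\beta\Lambda$ if $\alpha\beta\in I$, and is zero if there is no such $\beta$. So $\Lambda_0$ has a linear resolution, and $\Lambda$ is Koszul, as is well known.

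Up to passing to the opposite algebra, $E=\operatorname{Ext}_\Lambda^*(\Lambda_0,\Lambda_0)$ is therefore the quadratic dual [BGS, Theorem 2.10.1]:
$$E\cong kQ^{\rm sp}\big/\big\langle\,\epsilon_v^2-e_v,\ \ \alpha\beta\ \ (\alpha\beta\notin I),\ \ \alpha\epsilon_v\beta\,\big\rangle .$$
Here $\alpha$ and $\beta$ are arrows of $Q$. To see the last relation, put $e^\pm=(e_v\pm\epsilon_v)/2$. The relation orthogonal to $\alpha e^+\beta+\alpha e^-\beta$ is $\alpha e^+\beta-\alpha e^-\beta=\alpha\epsilon_v\beta$.

In degree $p\geq 1$, the algebra $E$ has the basis $\epsilon^iw\epsilon^j$. Here $w$ is an antipath of length $p$, the exponents lie in $\{0,1\}$, and $\epsilon$ may occur only at a special endpoint. In particular,
$$\operatorname{gl.dim}\Lambda<\infty\iff\dim E<\infty\iff s=0.\tag{7.1}$$

**Lemma 7.1.** *The graded center of $E$ is $Z_{\rm gr}(E)=\mathcal P'\oplus J$. Here $\mathcal P'$ is a subalgebra isomorphic to $k[x_1,\dots,x_s]/(x_ix_j:i\ne j)$ with $\deg x_i=d_i$. The space $J$ is spanned by the closed antipaths of positive length that cannot be extended on either side.*

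*Proof.* In degree zero the center is $k$, by connectedness.

Let $z$ be graded central of degree $p\ge1$. It commutes with the vertex idempotents, so it involves only closed antipaths.

Suppose $w=\alpha_1\cdots\alpha_p$ is closed at a special vertex. Then $w\alpha_1$ is an antipath, while no term of $\alpha_1z$ begins with $\epsilon$. So the coefficient of $\epsilon w$ in $z$ is zero. Commutation with $\epsilon$ then shows that $w\epsilon$ has coefficient zero, and that $w$ and $\epsilon w\epsilon$ have equal coefficients.

Hence $z=\sum_w c(w)\hat w$. Here $\hat w=w+\epsilon w\epsilon$ if $w$ is closed at a special vertex, and $\hat w=w$ otherwise. Every element of this form commutes with the degree zero part of $E$. Set $c(w)=0$ when $w$ is not closed.

For an arrow $\beta$ of $Q$ we have $\hat w\beta=w\beta$ and $\beta\hat w=\beta w$. The remaining conditions $z\beta=(-1)^p\beta z$ therefore amount to the following, for every antipath $\beta_0\cdots\beta_p$.

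- If $\beta_0\ne\beta_p$, then $c(\beta_0\cdots\beta_{p-1})=c(\beta_1\cdots\beta_p)=0$.
- If $\beta_0=\beta_p$, then $c(\beta_0\cdots\beta_{p-1})=(-1)^pc(\beta_1\cdots\beta_p)$.

Closed antipaths that cannot be extended are unconstrained, and they give $J$.

Any other $w$ with $c(w)\ne0$ is a power of a full-relation cycle, so $m_i\mid p$ for the corresponding $i$. Its $m_i$ rotations carry a nonzero solution exactly when $(-1)^{pm_i}=1$ in $k$, and this solution is unique up to a scalar. The two conditions together say that $d_i\mid p$. In that case $(-1)^p=1$ in $k$, so the solution is constant.

Let $x_i=\sum\hat w$, summed over the antipaths of length $d_i$ on the $i$-th cycle. The solution in degree $nd_i$ is $x_i^n$. Distinct cycles have no common arrow, so $x_ix_j=0$ for $i\neq j$. ∎

### Lifting to the graded center

Let $\mathrm{ev}:\mathfrak Z(\Lambda)\to Z_{\rm gr}(E)$ be evaluation at $\Lambda_0$.

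**Lemma 7.2.** *The map $\mathrm{ev}$ has a graded algebra section whose image lies in the image of $HH^*(\Lambda)$. Moreover, $J\subseteq\mathrm{ev}(\mathcal N)$.*

*Proof.* For a Koszul algebra, the composite $HH^*(\Lambda)\to\mathfrak Z(\Lambda)\to E$ has image $Z_{\rm gr}(E)$ [BGSS, Theorem 4.1].

The $p$-th term of the minimal bimodule resolution of $\Lambda$ is generated in degree $p$. Consider the part of $HH^p(\Lambda)$ of internal degree $-p$. It consists of the cocycles that send the generators into $\Lambda_0$, as there are no coboundaries in this internal degree. Such a cocycle is determined by its image in $E$. All other internal degrees map to zero.

As $p$ varies, these parts form a subalgebra of $HH^*(\Lambda)$, and this subalgebra maps isomorphically onto $Z_{\rm gr}(E)$. This gives the section.

Now let $w=\alpha_1\cdots\alpha_p$ be an antipath closed at $v$ that cannot be extended. Then $\alpha_p\alpha_1\notin I$, so $v$ is not special. By gentleness, $\alpha_1$ is the only arrow starting at $v$, and $\alpha_p$ is the only arrow ending there. The simple module $S_v$ therefore has the projective resolution
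$$0\to e_v\Lambda\xrightarrow{\alpha_p}\cdots\xrightarrow{\alpha_1}e_v\Lambda .$$
Applying $\operatorname{Hom}_\Lambda(-,\Lambda)$ gives the analogous resolution of the simple left module at $v$. Hence $\nu S_v\cong\Sigma^pS_v$.

The proof of Lemma 2.2 gives a nonzero element of $\mathcal N_p$ supported on the shifts of $S_v$. Since $\operatorname{Ext}^p(S_v,S_v)=kw$, this element evaluates to a nonzero multiple of $w$. ∎

*Proof of Theorem A.* Let $\mathcal P$ be the image of $\mathcal P'$ under the section. Let $\eta\in\mathfrak Z(\Lambda)$ be homogeneous. By Lemmas 7.1 and 7.2, we can subtract from $\eta$ homogeneous elements of $\mathcal P$ and $\mathcal N$ to obtain an element of $\ker\mathrm{ev}$. By Theorem 6.2, this element lies in $\mathcal N$. Thus $\mathfrak Z(\Lambda)=\mathcal P+\mathcal N$.

The sum is direct, because $\mathcal P$ is reduced and $\mathcal N^2=0$. The remaining assertions follow from Lemma 2.2. ∎

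*Proof of Corollary B.* By Theorem A, the nilradical is $\mathcal N$ and the reduced quotient is $\mathcal P$. Statement (1) now follows from (7.1). Statement (2) follows from $\mathcal N_p\cong\prod_{\mathcal O_p}k$. ∎

## 8. Proof of Theorem C

We return to the notation of §3. All band complexes lie in $\mathcal O_1$, where they contribute $\mathrm{Ba}\times k^*\times\mathbb N_+$. It remains to treat the string complexes.

**Successors.** Starting at $a\in M$, walk in $\Gamma$ as follows. Leave $a$ by its least edge $e_0$. At each later vertex, leave by the edge immediately following the edge of arrival. Stop on arriving by a greatest edge.

The edges $e_0,e_1,\dots$ of this walk trace backwards an antipath that cannot be extended beyond $e_0$. Its image in $Q$ does not lie on a full-relation cycle, so it repeats no arrow. Hence the walk stops. Write $e_0,\dots,e_{l(a)}$ for its edges and $a^+$ for its endpoint.

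In any finite subtree containing it, this walk bounds the region containing the arc that follows $a$. So $a^+$ is the immediate successor of $a$ in $M$.

The passage from $a$ to $a^+$ is one step of the algorithm of [AG], and it uses a forbidden thread of length $l(a)$. Thus $\phi_A(1,p)$ is the number of $G$-orbits of points $a$ with $a^+\in Ga$ and $l(a)=p$.

**Which labels occur.** By Lemma 2.1, Corollary 5.2 and Proposition 3.3(e), the string complex with label $\{a,b\}$ lies in some $\mathcal O_p$ if and only if
$$\{(ga)^+,(gb)^+\}=\{a,b\}\quad\text{for some }g\in G.$$
We have $g\ne1$, because $|M|\ge3$. So $g$ has infinite order.

Suppose $(ga)^+=b$ and $(gb)^+=a$. Then $a\prec ga\prec b\prec gb$ and $g^{-1}a=b^+$. Lemma 3.2(b) gives $g^2a\in(ga,g^{-1}a)=\{b\}$. Symmetrically, $g^2b=a$. So $g^4a=a$, which is impossible.

Hence $\delta=g^{-1}$ satisfies $\delta a=a^+$ and $\delta b=b^+$. The $\langle\delta\rangle$-orbits of $a$ and $b$ are then runs of consecutive points. If they were disjoint, we would have $a\prec g^nb\prec g^{-n}b\prec ga$ for all $n\geq 1$, contrary to Lemma 3.2(c).

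So the labels that occur are exactly
$$\{a,\delta^na\},\qquad\text{where }a^+=\delta a,\ \delta\in G,\ n\ge1.$$
Such a label determines $a$ and $n$, since $a$ is not an iterated successor of $\delta^na$. Each $G$-orbit of such points $a$ therefore contributes one copy of $\mathbb N_+$.

**The degree.** Let $X_n$ have label $\{a,\delta^na\}$, and let $X_n\to\Sigma^{p_n}\delta^{-1}X_n$ be the nonzero almost vanishing map. Put $l=l(a)$. We must show that $p_n=l$.

Take $X_1=(P_{e_0}\to\dots\to P_{e_l})$, in degrees $0,\dots,l$. The edges $e_0$ and $\delta^{-1}e_l$ are the least and greatest edges at $a$. So the thread $a$ gives a nonzero map $P_{e_0}\to P_{\delta^{-1}e_l}$, which defines a chain map $X_1\to\Sigma^l\delta^{-1}X_1$. It is not null-homotopic, because the adjacent differentials belong to other threads. By 3.3(b), $p_1=l$.

Shift $X_n$ so that the one-dimensional space $\operatorname{Hom}^*(X_1,X_n)$ lies in degree zero. For a sufficiently large finite subtree $\Gamma'$, Lemma 2.1 shows that the Serre functor of $\tilde{\mathcal K}_{\Gamma'}$ sends $X_j$ to $\Sigma^{p_j}\delta^{-1}X_j$ for $j=1,n$. Hence $\operatorname{Hom}(X_1,\Sigma^{p_n-p_1}X_n)\neq0$, and so $p_n=p_1=l$. ∎

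## 9. Examples and limits

**Derived discrete algebras.** Bobiński's algebra $\Lambda(r,n,m)$ has no bands, and its Avella-Alaminos–Geiß invariant consists of the pairs $(r+m,m)$ and $(n-r,n)$. We obtain:

- a copy of $k^{\mathbb N}$ in degree $0$ when $(r,m)=(1,0)$;
- a copy of $k^{\mathbb N}$ in degree $n$ when $r=n-1$;
- one polynomial generator when $r=n$.

This recovers the computation of [Bo1].

**A reducible spectrum.** Join two vertices by an arrow, and put a loop with square zero at each vertex. The reduced graded center is $k[x_1,x_2]/(x_1x_2)$. For derived discrete algebras it is always a domain.

**Statement (1) does not extend to string algebras.** For $k\langle x,y\rangle/(x,y)^2$, the Ext algebra is free on two generators, so its graded center is $k$. Every complex is an extension of two complexes of semisimple modules, so $(\ker\mathrm{ev})^2=0$. Thus $\mathfrak Z_{\rm red}=k$, although the global dimension is infinite.

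**Statement (2) does not extend to wild hereditary algebras.** Consider the Kronecker quiver with three arrows. The derivation that fixes one arrow and kills the other two acts nontrivially on the representation $(k,k;1,1,1)$. It gives a nonzero element of $\mathfrak Z_1$, whose square is zero because the algebra is hereditary. The Coxeter matrix has no eigenvalue $\pm1$, so no indecomposable $X$ satisfies $\tau X\cong\Sigma^qX$.

Our argument does not cover skew-gentle algebras with special vertices in characteristic $2$.

## References

[AG] D. Avella-Alaminos, C. Geiß, *Combinatorial derived invariants for gentle algebras*, J. Pure Appl. Algebra 212 (2008).

[AH] I. Assem, D. Happel, *Generalized tilted algebras of type $A_n$*, Comm. Algebra 9 (1981).

[ALP] K. K. Arnesen, R. Laking, D. Pauksztello, *Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra*, J. Algebra 467 (2016).

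[BG] K. Bongartz, P. Gabriel, *Covering spaces in representation-theory*, Invent. Math. 65 (1982).

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).

[BGSS] R.-O. Buchweitz, E. L. Green, N. Snashall, Ø. Solberg, *Multiplicative structures for Koszul algebras*, Q. J. Math. 59 (2008); arXiv:math/0508177.

[BM] V. Bekkert, H. Merklen, *Indecomposables in derived categories of gentle algebras*, Algebr. Represent. Theory 6 (2003).

[Bo1] G. Bobiński, *The graded centers of derived discrete algebras*, arXiv:0906.1567.

[Bo2] G. Bobiński, *The almost split triangles for perfect complexes over gentle algebras*, J. Pure Appl. Algebra 215 (2011); arXiv:0903.5140.

[BSSWW] X. Bian, S. Schroll, A. Solotar, X. Wang, C. Wen, *Hochschild cohomology of graded skew-gentle algebras: Gerstenhaber algebra structure and geometric interpretation*, arXiv:2601.05325.

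[CSSS] C. Chaparro, S. Schroll, A. Solotar, M. Suárez-Álvarez, *The Hochschild cohomology and the Tamarkin–Tsygan calculus of gentle algebras*, arXiv:2311.08003.

[CW] J. F. Carlson, P. Webb, *The graded center of a triangulated category*, arXiv:1508.03775.

[GP] C. Geiß, J. A. de la Peña, *Auslander–Reiten components for clans*, Bol. Soc. Mat. Mexicana 5 (1999).

[H1] D. Happel, *Triangulated Categories in the Representation Theory of Finite-Dimensional Algebras*, Cambridge University Press, 1988.

[H2] D. Happel, *Auslander–Reiten triangles in derived categories of finite-dimensional algebras*, Proc. Amer. Math. Soc. 112 (1991).

[HKK] F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).

[KY] H. Krause, Y. Ye, *On the centre of a triangulated category*, Proc. Edinb. Math. Soc. 54 (2011); arXiv:0903.2635.

[Li] M. Linckelmann, *On graded centres and block cohomology*, Proc. Edinb. Math. Soc. 52 (2009).

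[LS] M. Linckelmann, R. Stancu, *On the graded center of the stable category of a finite $p$-group*, J. Pure Appl. Algebra 214 (2010).

[Op] S. Opper, *Hochschild cohomology of graded gentle algebras and intrinsic formality*, arXiv:2601.06018.

[OPS] S. Opper, P.-G. Plamondon, S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.

[Ri] J. Rickard, *Morita theory for derived categories*, J. London Math. Soc. 39 (1989).

[RR] I. Reiten, C. Riedtmann, *Skew group algebras in the representation theory of Artin algebras*, J. Algebra 92 (1985).

[Se] J.-P. Serre, *Trees*, Springer, 1980.
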